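\documentclass{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\FPNP}{\cc{FP}^{\NP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{Matrix Rigidity at Valiant's Threshold with an NP Oracle,\\ Against Polynomially Bounded Changes}
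\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li \cite{Li24}, building on Chen, Hirahara and Ren \cite{CHR24}, showed that Range Avoidance has a single-valued $\cc{FS_2P}$ algorithm, and hence that rigid matrices can be constructed in that class. It is a well-known open problem to construct matrices in $\FPNP$ that are rigid enough for Valiant's program.

We give such a construction when the size of the changes is polynomially bounded. For every constant $K$ there are constants $\varepsilon,c>0$ and an $\FPNP$ algorithm that, for infinitely many $n$, outputs an $n\times n$ integer matrix $M$ with $\poly(\log n)$-bit entries and the following property: the rank of $M$ stays above $\varepsilon n$ after any $n^{1+c/\log\log n}$ entries are changed by complex numbers of modulus at most $2^{(\log n)^K}\|M\|_\infty^K$. This is more changes than Valiant's argument requires, and the changes are far too large for spectral methods. The result is unconditional.

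The main new tool is an amplification theorem over the reals. Non-rigidity at linear rank compresses a matrix by only a constant factor. We turn it into a compression by any polylogarithmic factor, in a form on which computations can be checked without decompressing.
\end{abstract}

\section{Introduction}

Counting shows that hard truth tables, rigid matrices and many other useful objects exist, but it does not say how to find one. Korten \cite{Kor21} showed that these construction problems all reduce to Range Avoidance ($\cc{Avoid}$): given a circuit with more outputs than inputs, find a string that it never outputs.

Chen, Hirahara and Ren \cite{CHR24} gave a single-valued $\cc{FS_2P}$ algorithm for $\cc{Avoid}$ on infinitely many input lengths, and Li \cite{Li24} gave one for all lengths. Ren and Williams \cite{RW26} recently solved $\cc{Avoid}$ on infinitely many lengths with a promise-$\cc{MA}$ oracle and one bit of advice.

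The goal behind this line of work is a deterministic algorithm with an $\NP$ oracle. For $\cc{Avoid}$ in general, this is equivalent to an exponential circuit lower bound for $\cc{E}^{\NP}$ \cite{Kor21}. The best such bound is $\Omega(n\sqrt{\log n})$, which comes from the recent refutation of the Exponential Time Hypothesis (see \cite[Section 1]{CGGM26}). Attention has therefore turned to particular instances of $\cc{Avoid}$ \cite{RSW22,GLW22,GGNS23}, and above all to rigid matrices.

\paragraph{Matrix Rigidity}
A matrix is rigid if many entries must be changed to make its rank small. Valiant \cite{Val77} proved that a matrix with a linear circuit of size $O(n)$ and depth $O(\log n)$ is not rigid. For every $\varepsilon>0$, his argument lowers the rank to $\varepsilon n$ using
\begin{equation}\label{eq:valiant}
n\cdot 2^{(\log n)^{1-\Omega(1)}}
\end{equation}
changes. We call rank $\Omega(n)$ together with more changes than \eqref{eq:valiant} \emph{Valiant's threshold}. It is often quoted in a stronger form, with $n^{1+\Omega(1)}$ changes.

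The known constructions stop well short of this threshold.
\begin{itemize}
\item The classical explicit bound for rank $r$ is $\Omega((n^2/r)\log(n/r))$ changes \cite{Fri93,SSS97}. This is only linear in $n$ when $r=\varepsilon n$.
\item Alman and Chen \cite{AC19} introduced $\FPNP$ constructions. Bhangale, Harsha, Paradise and Tal \cite{BHPT20} improved them to $\Omega(n^2)$ changes at rank $n^{\Omega(1/\log\log n)}$.
\item Very recently, Cao, Qi and Wang showed that lowering the rank of the Walsh--Hadamard matrix to $n^\alpha$, for fixed $0<\alpha<1$, takes $n^{1+\sqrt{1-\alpha^2}-o(1)}$ changes in characteristic other than two. (We quote this result from Tomar \cite{Tom26}.)
\end{itemize}
Matrices that are rigid at linear rank are known if the entries may generate a number field of exponential degree \cite{Lok06}, but these are not considered explicit.

\paragraph{Changes of Bounded Size}
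Over $\R$ and $\mathbb{C}$ it is natural to bound the size of the changes as well as their number \cite{Lok01,KR98}.

\begin{definition}
A matrix $M$ is \emph{$(r,s,\theta)$-rigid} if $\rank(M-S)>r$ for every complex matrix $S$ that has at most $s$ nonzero entries, each of modulus at most $\theta$.
\end{definition}

When $\theta$ is small, singular values settle the question: a Hadamard matrix needs $n(n-r)/\theta^2$ changes. This argument gives no superlinear bound, for any matrix, once the changes may be $\sqrt n$ times larger than the entries. The failure is a real one. Alman and Williams \cite{AW17} showed that the Walsh--Hadamard matrix is not rigid in Valiant's sense, and their changes have size $n^{O(1)}$.

\subsection{Our Results}

For an $n\times n$ integer matrix $M$, let $\|M\|_\infty$ be the largest modulus of an entry, and put
\[
\theta_K(M):=2^{(\log n)^K}\cdot\|M\|_\infty^K .
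\]

\subsubsection{Rigidity at linear rank}

\begin{theorem}\label{thm:main}
For every integer $K\ge2$ there are a constant $\varepsilon>0$ and an $\FPNP$ algorithm with the following property. For infinitely many $n$, on input $1^n$ it outputs a matrix $M\in\Z^{n\times n}$ with $\poly(\log n)$-bit entries that is
\[
\bigl(\varepsilon n,\ n^{1+1/(4000\log\log n)},\ \theta_K(M)\bigr)\text{-rigid}.
\]
\end{theorem}

The number of changes exceeds \eqref{eq:valiant}. To our knowledge, no earlier construction in $\FPNP$ reaches Valiant's threshold once changes of size $\sqrt n\,\|M\|_\infty$ are allowed.

\subsubsection{Polynomially many changes per row}

Theorem~\ref{thm:main} is one end of a trade-off (Theorem~\ref{thm:general}). At the other end we get polynomially many changes per row, and the rank drops by an arbitrarily small power of $\log n$.

\begin{theorem}\label{thm:poly}
For every integer $K\ge2$ and every $\eta>0$ there are a constant $c>0$ and an $\FPNP$ algorithm with the following property. For infinitely many $n$, on input $1^n$ it outputs a matrix $M\in\Z^{n\times n}$ with $\poly(\log n)$-bit entries that is $\bigl(n/(\log n)^{\eta},\,n^{1+c},\,\theta_K(M)\bigr)$-rigid.
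\end{theorem}

\subsubsection{Linear circuits}

In a linear circuit, each gate computes $\alpha u+\beta v$ from two earlier values $u$ and $v$. Valiant's argument turns Theorem~\ref{thm:main} into a superlinear lower bound.

\begin{corollary}\label{cor:circuits}
Let $M$ be as in Theorem~\ref{thm:main}. Every linear circuit of depth $O(\log n)$ that computes $M/\|M\|_\infty$, with complex coefficients of modulus at most $2^{(\log n)^{K-1}}$, has $\Omega(n\log\log n/\log\log\log n)$ gates.
\end{corollary}

The entries of $M/\|M\|_\infty$ lie in $[-1,1]$. For such matrices, Morgenstern's determinant bound \cite{Mor73} is at most linear as soon as coefficients of size $n^{\Omega(1)}$ are allowed.

\subsubsection{What is not proved}

Our results fall short of Valiant's problem in its usual form. We need the bound on the size of the changes, and the proof does not apply to finite fields. We obtain rank $\Omega(n)$ or $n^{1+\Omega(1)}$ changes, but not both at once. The good sizes $n$ are at most polynomially far apart, but we do not get every $n$. We prove nothing new about $\cc{Avoid}$ for general circuits.

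\subsection{Proof Overview}

\subsubsection{Compressing a History}

Like Korten and Li, we use the $\NP$ oracle to compress the history of a long computation piece by piece. The first piece that cannot be compressed is the object we want. Here the pieces are matrices, and to compress one is to write it as a sparse matrix plus a matrix of rank $\varepsilon n$.

Li checks his compressed history with a universal quantifier. To stay in $\FPNP$, we check ours deterministically, in less time than the original computation took. If compression never failed, this would contradict a nondeterministic time hierarchy theorem. This outline is Williams's algorithmic method \cite{Wil13}, first applied to rigidity in \cite{AC19}.

The difficulty at linear rank is that a decomposition saves only a constant factor. We must therefore compress again and again. Each round of checking has a polylogarithmic overhead, which is more than one decomposition saves.

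\subsubsection{Amplifying Non-Rigidity}

Let $A$ be a large power of $\log n$. We show that if the decompositions we ask for exist, then every matrix $X$ can be approximated to high precision as
\begin{equation}\label{eq:form}
X\approx\sum_{r=1}^{\nu}S_rD_r .
\end{equation}
Here each $S_r$ is sparse, each $D_r$ is block diagonal with $A$ blocks, and $\nu$ is a small power of $A$.

It is enough to treat one block $T$ of $n/A$ columns. We want a sparse matrix with $n/A$ columns, which we call a dictionary, whose span captures a noticeable part of the norm of $T$. Decomposing $T$ itself is useless, because its rank is already below $\varepsilon n$.

Instead we fill a constant fraction of $\R^n$ with copies of $T$ whose rows have been permuted and signed. One decomposition gives a dictionary that misses only a small fraction of the \emph{dimensions} they span. The copies are nearly orthogonal, so it misses only a small fraction of the \emph{norm} of a typical copy. We then project the copies onto the dictionary, keep a $1/a$ fraction of them, and repeat in the coordinates of the dictionary.

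Each level divides the dimension by $4a$, for a constant $a$ of our choice. It costs only an absolute constant factor in the captured norm. After $\log\log n$ levels the dictionary is small enough. The sparsities of the levels multiply, and this is the source of the exponent $1/\log\log n$.

\subsubsection{Checking a Compressed History}

Over the reals, a matrix equation holds exactly when the squared norm of its residual is zero. Tests of this kind appear in \cite{Wil18,CGGM26}. For matrices of the form \eqref{eq:form}, the squared norm is a sum of traces of products of $(n/A)\times(n/A)$ matrices. So a system of claims about traces reduces to a system about smaller matrices, and we can recurse.

Two quantities could grow out of control in this recursion.
\begin{enumerate}
\item \textbf{Sparsity.} The sparse matrices get denser in every round. We reset them by writing each sparse matrix as a short sum of low-rank matrices under Hamming-distance masks. Explicit low-rank matrices pass through later rounds with no growth in rank.
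\item \textbf{Precision.} Passing from a norm to its square would double the number of digits in every round. We also guess the solution of an adjoint problem, which makes the error quadratic in the residuals. The precision then grows only additively.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are to base $2$. We write $\ip XY=\Tr(X\tp Y)$, and $\|X\|=\sqrt{\ip XX}$ for the Frobenius norm. The operator norm is $\|X\|\op$, and $\circ$ is the entrywise product. We use that $0\preceq X\preceq X'$ implies $\|X\|\le\|X'\|$.

A matrix is \emph{$t$-sparse} if every row and every column has at most $t$ nonzero entries. The product of a $t$-sparse and a $t'$-sparse matrix is $tt'$-sparse. A matrix is \emph{basic} if it is $1$-sparse with entries in $\{0,\pm1\}$. Sparse matrices are stored as lists of their nonzero entries. A \emph{$b$-bit number} is an integer multiple of $2^{-b}$ of modulus at most $2^b$.

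\paragraph{Parameters.}
Fix an integer $K\ge2$ and put $\delta=1/1000$. Let $N$ be a power of two, let $\ell=\log N$, and let $j$ be an integer with $2\le j\le\lceil\log\ell\rceil$. Define
\[
t=\lfloor N^{\delta/j}\rfloor,\qquad b_i=(2K+2)^i\ell^K,\qquad B=b_j,\qquad p_*=\ell^2B,\qquad \gamma=\frac1{4\ell\cdot8^j},\qquad \nu=\frac{2p_*}{\gamma}.
\]
Then $B\ge\ell^2$, and $B$, $p_*$ and $\nu$ are all $\ell^{O(1)}$.

Let $C_0=C_0(K)$ be a constant, to be chosen in Section~\ref{sec:verifier}. Let $a$ be the least power of two that is at least $\max\{128,\ell^{C_0/j}\}$, and define
\[
A=4(2a)^j,\qquad \varepsilon=2^{-21}/a .
\]
Then $\ell^{C_0}\le A\le\ell^{C_0+O(1)}$. \emph{Constants hidden in $O(\cdot)$ may depend on $K$, but never on $C_0$.} We always assume that $N$ is sufficiently large in terms of all constants. Running times refer to random access machines with words of $10\ell$ bits.

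\begin{definition}[Decomposition]
Let $s$ be a power of two with $N^{\delta/2}\le s\le N$, and let $b$ be an integer with $\ell^K\le b\le B$. Let $M\in\Z^{s\times s}$ satisfy $\|M\|_\infty\le2^b$. A \emph{$b$-decomposition} of $M$ is a triple $(S,P,Q)$ such that:
\begin{itemize}
\item $S$ is a $t$-sparse integer matrix with $\|S\|_\infty\le2^{(K+1)b}$;
\item $P$ is $s\times4\varepsilon s$ and $Q$ is $4\varepsilon s\times s$, both with $(K+3)b$-bit entries;
\item $\|M-S-PQ\|_\infty\le1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stuck}
If $M$ has no $b$-decomposition, then $M$ is $(\varepsilon s,\,\varepsilon st,\,\theta_K(M))$-rigid.
\end{lemma}

\begin{proof}
Note that $\theta_K(M)\le2^{(K+1)b}$. Suppose that $S_0$ shows that $M$ is not rigid. Replacing $S_0$ by its real part at most doubles the rank of $M-S_0$. At most $\varepsilon s$ rows and $\varepsilon s$ columns of $S_0$ have more than $t$ nonzero entries. Setting them to zero gives a real $t$-sparse matrix $S_1$ with $\rank(M-S_1)\le4\varepsilon s$.

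Write $M-S_1=P_1Q_1$, where $P_1$ has $4\varepsilon s$ orthonormal columns. The entries of $Q_1=P_1\tp(M-S_1)$ have modulus at most $2\sqrt s\cdot2^{(K+1)b}$. Round the entries of $S_1$ to the nearest integers, and those of $P_1$ and $Q_1$ to multiples of $2^{-(K+3)b}$. Every entry of $S_1$ and of $P_1Q_1$ moves by at most $1/2$, so the result is a $b$-decomposition.
\end{proof}

\paragraph{Procedures that may get stuck.}
A \emph{procedure} is a deterministic algorithm with an $\NP$ oracle that runs in time polynomial in $N$ and its input length. A procedure can find any object of polynomial length that exists and whose required properties can be checked in polynomial time. We use this freely, in particular for semidefinite inequalities between rational matrices.

A procedure may ask for a $b$-decomposition of a matrix $M$. If there is none, it outputs $M$ and stops, and we say that it \emph{gets stuck}. By Lemma~\ref{lem:stuck}, our goal is a procedure that is certain to get stuck.

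\section{Amplifying Non-Rigidity}\label{sec:amp}

In this section $n$ is a power of two with $AN^\delta\le n\le N$, and $k=n/A$.

\subsection{A Sparse Dictionary}

Covering a subspace by a sparsely generated one was related to rigidity in \cite{PP06,DGW19}. We ask only for a weak correlation in the Euclidean norm, and this is what lets us iterate. The subsampling step below is in the spirit of restricted invertibility \cite{BT87}.

\begin{lemma}\label{lem:dict}
There is a procedure that, given $T\in\Q^{n\times k}$, either gets stuck or returns an $N^\delta$-sparse $n\times k$ matrix $U$ with $B$-bit entries and a matrix $D\in\Q^{k\times k}$ such that
\[
\|T-UD\|^2\le(1-\gamma)\|T\|^2\qquad\text{and}\qquad\|D\|\le16\|T\| .
\]
Moreover, $D=\Phi T$ for a rational matrix $\Phi$ with $\poly(N)$ bits.
\end{lemma}

\begin{proof}
We may assume $T\ne0$. Let $\sigma_1\ge\dots\ge\sigma_k$ be its singular values. We have $\|T\|^2\le\sum_hh\sigma_h^2$, where $h$ ranges over the powers of two up to $k$. So some power of two $h_0\le k$ satisfies
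\[
\sigma_{h_0}^2\ge\mu:=\frac{\|T\|^2}{2\ell h_0}.
\]
For $0\le i\le j$ put
\[
s_i=\frac n{(4a)^i},\qquad h_i=\max\{1,h_0/2^i\},\qquad m_i=\frac{s_i}{4h_i}.
\]
Since $s_j=4k/2^j$, we have $N^{\delta/2}\le s_j\le k$, and every $m_i$ is a positive integer.

\paragraph{The invariant.}
We construct $t$-sparse matrices $S_i\in\Q^{s_{i-1}\times s_i}$ for $1\le i\le j$, and define
\[
V_0=I_n,\qquad V_{i+1}=\begin{pmatrix}V_iS_{i+1}\\ \frac1{16}I_{s_{i+1}}\end{pmatrix}.
\]
The first $n$ rows of $V_i$ form the matrix $S_1\cdots S_i$. The extra rows ensure that all singular values of $V_i$ are at least $1/16$.

Let $\Pi_i$ be the orthogonal projection onto the column space of $V_i$. Vectors are padded with zeros whenever new coordinates appear. If $v$ lies in the ambient space of level $i$, then $v-\Pi_iv$ is orthogonal to the columns of $V_{i+1}$. Hence
\begin{equation}\label{eq:nested}
\Pi_{i+1}v=\Pi_{i+1}\Pi_iv .
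\end{equation}

At level $i$ we keep a list of $m_i$ \emph{members}. A member is a pair $(g,R)$, where $g$ is an $n\times n$ signed permutation matrix and $R\in\Q^{k\times h_i}$. Its \emph{image} is $Y=\Pi_igTR$. We maintain four properties:
\begin{enumerate}
\item[(I1)] $\frac12I\preceq Y\tp Y\preceq I$ for every member;
\item[(I2)] $\bigl\|\sum YY\tp\bigr\|^2\le32s_i$, where the sum is over all members;
\item[(I3)] $\|R\|\op^2\le4^i/\mu$ for every member;
\item[(I4)] $\|V_i\|\op\le2^{b_i/2}$.
\end{enumerate}
All choices below, other than the decomposition, are shown to exist and can be checked in polynomial time. The procedure finds them with its oracle.

\paragraph{Level zero.}
The top $h_0$ right singular vectors of $T$, suitably scaled, form a real matrix $R$ with $(TR)\tp TR=\frac34I$ and $\|R\|\op^2\le3/(4\mu)$. Rounding it to polynomially many bits gives a rational $R$ that satisfies (I1) and (I3) for every $g$.

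Use this $R$ for all members, and choose their matrices $g$ independently and uniformly. Then $\mathbb E[YY\tp]=(\|TR\|^2/n)I$, where $\|TR\|^2\le h_0$. Therefore
\[
\mathbb E\Bigl\|\sum YY\tp\Bigr\|^2\le m_0h_0+\frac{m_0^2h_0^2}{n}\le n ,
\]
and some choice satisfies (I2). Property (I4) is clear.

\paragraph{From level $i$ to level $i+1$: subsampling.}
Put $w=s_{i+1}=s_i/(4a)$. Keep a uniformly random set of $m_i/a=w/h_i$ members. This number is $2m_{i+1}$ if $h_i\ge2$, and $4m_{i+1}$ if $h_i=1$.

By (I1), each member has $\|YY\tp\|^2\le h_i$. The cross terms in $\|\sum YY\tp\|^2$ are nonnegative, and each survives with probability at most $1/a^2$. So for some choice of the set, the matrix $\mathbf Y$ formed by placing the kept images side by side satisfies
\begin{equation}\label{eq:flat}
\|\mathbf Y\tp\mathbf Y\|^2=\|\mathbf Y\mathbf Y\tp\|^2\le w+\frac{32s_i}{a^2}=w+\frac{128w}{a}\le2w .
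\end{equation}
Note that $\mathbf Y$ has $w$ columns.

\paragraph{The new dictionary.}
Write $\mathbf Y=V_iC$ with $C\in\Q^{s_i\times w}$. The columns of $\mathbf Y$ have norm at most $1$, so $\|C\|_\infty\le16$. Round $2^{b_i-4}C$ to the nearest integer matrix, and pad it with zero columns to an $s_i\times s_i$ matrix $M$. Ask for a $b_i$-decomposition of $M$.

Suppose there is one. Restrict it to the first $w$ columns and multiply by $2^{4-b_i}$. This gives
\[
C=S_{i+1}+L+E,\qquad \|S_{i+1}\|_\infty\le2^{Kb_i+4},\qquad\rank L\le4\varepsilon s_i=2^{-17}w,\qquad\|E\|_\infty\le2^{5-b_i},
\]
where $S_{i+1}$ is $t$-sparse. By (I4) and $b_i\ge\ell^2$, we have $\|V_iE\|\le1/16$. Also
\[
\|V_{i+1}\|\op\le2^{b_i/2}\cdot N2^{Kb_i+4}+1\le2^{(K+1)b_i}=2^{b_{i+1}/2},
\]
which is (I4) at level $i+1$.

Let $\Omega$ be the orthogonal projection of $\R^w$ onto $\ker L$. Then
\[
\mathbf Y-V_{i+1}\Omega=\begin{pmatrix}\mathbf Y(I-\Omega)+V_iE\Omega\\-\frac1{16}\Omega\end{pmatrix}.
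\]
By Cauchy--Schwarz and \eqref{eq:flat},
\[
\|\mathbf Y(I-\Omega)\|^2=\ip{\mathbf Y\tp\mathbf Y}{I-\Omega}\le\sqrt{2w}\cdot\sqrt{2^{-17}w}=\frac w{256}.
\]
Hence $\|\mathbf Y-V_{i+1}\Omega\|\le3\sqrt w/16$. Orthogonal projection gives the best approximation from the column space of $V_{i+1}$, so
\begin{equation}\label{eq:loss}
\|\mathbf Y-\Pi_{i+1}\mathbf Y\|^2\le w/16 .
\end{equation}

\paragraph{Restoring the invariant.}
By \eqref{eq:loss} and Markov's inequality, at least half of the kept members have $\|Y-\Pi_{i+1}Y\|^2\le h_i/8$. Choose $m_{i+1}$ of these.

For each chosen member put $Y'=\Pi_{i+1}Y$. The matrix $Y\tp Y-(Y')\tp Y'$ is positive semidefinite with trace at most $h_i/8$. So fewer than $h_i/2$ of its eigenvalues exceed $1/4$. By (I1) and the min-max principle, $(Y')\tp Y'$ has at least $\lceil h_i/2\rceil=h_{i+1}$ eigenvalues in $[1/4,1]$.

The corresponding eigenvectors, suitably scaled, form a real $h_i\times h_{i+1}$ matrix $Z$ with $(Y'Z)\tp Y'Z=\frac34I$ and $\|Z\|\op^2\le3$. Rounding gives a rational $Z$ with
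\[
\tfrac12I\preceq(Y'Z)\tp Y'Z\preceq I,\qquad\|Z\|\op^2\le4 .
\]
The new member is $(g,RZ)$. By \eqref{eq:nested} its image is $Y'Z$, so (I1) and (I3) hold. Finally,
\[
\sum(Y'Z)(Y'Z)\tp\preceq4\,\Pi_{i+1}\mathbf Y\mathbf Y\tp\Pi_{i+1}.
\]
By \eqref{eq:flat}, the left side has squared norm at most $32w$. This is (I2).

\paragraph{The output.}
Take any member $(g,R)$ at level $j$. By (I1) and (I3),
\[
\|\Pi_jgT\|^2\ge\frac{\|\Pi_jgTR\|^2}{\|R\|\op^2}\ge\frac{h_j\mu}{2\cdot4^j}\ge\frac{h_0\mu}{2\cdot8^j}=\gamma\|T\|^2 .
\]
Write $\Pi_jgT=V_jD$. Then $\|D\|\le16\|T\|$ and $\|gT-V_jD\|^2\le(1-\gamma)\|T\|^2$. Keep only the first $n$ rows and multiply by $g^{-1}$. This gives the required inequality for $U=g^{-1}S_1\cdots S_j$.

The matrix $U$ is $t^j$-sparse, and $t^j\le N^\delta$. Its entries are multiples of $2^{-(b_0+\dots+b_{j-1})}$, and they are bounded by (I4), so they are $B$-bit numbers. We have $D=\Phi T$ for $\Phi=(V_j\tp V_j)^{-1}U\tp$. Since $s_j\le k$, we can pad $U$, $D$ and $\Phi$ with zeros to the stated sizes.
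\end{proof}

\subsection{The Compressed Form}

\begin{definition}
A \emph{compressed matrix} of size $n$ is an expression $\sum_{r=1}^\nu S_rD_r$. Each $S_r$ is an $N^{2\delta}$-sparse $n\times n$ matrix with $B$-bit entries. Each $D_r$ is block diagonal, with $A$ blocks of size $k\times k$.
\end{definition}

Greedy approximation, as in \cite{Jon92}, turns the weak correlation into high accuracy.

\begin{lemma}\label{lem:compress}
There is a procedure that, given $X\in\Q^{n\times n}$ with $\|X\|\le1/64$, either gets stuck or returns a compressed matrix within distance $2^{-p_*}$ of $X$. All blocks of the $D_r$ have norm at most $1/2$ and $2p_*$-bit entries.
\end{lemma}

\begin{proof}
Cut $X$ into $A$ blocks of $k$ columns. For each block $T$, repeat the following $\nu$ times: apply Lemma~\ref{lem:dict}, and replace $T$ by $T-UD=(I-U\Phi)T$. Each repetition adds $\poly(N)$ to the bit length, so this takes polynomial time.

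Let $S_r$ consist of the $A$ matrices $U$ from the $r$th repetition, placed side by side. It is $AN^\delta$-sparse, and $A\le N^\delta$. Let $D_r$ have the corresponding matrices $D$ on its diagonal. Each of them has norm at most $1/4$, and
\[
\Bigl\|X-\sum_rS_rD_r\Bigr\|\le(1-\gamma)^{\nu/2}\|X\|\le2^{-p_*-1}.
\]
Round the entries of the $D_r$ to multiples of $2^{-2p_*}$. This adds an error of at most $\nu N^22^{B-2p_*}\le2^{-p_*-1}$.
\end{proof}

\section{Verifying a Compressed History}

\subsection{Trace Systems}

\begin{definition}[Trace system]
A \emph{system of level $i$} has a list of variables, which range over real matrices of size $n=N/A^i$. It also has a list of \emph{terms}, each with a $2p_*$-bit \emph{claimed value}. There are two kinds of term.
\begin{itemize}
\item A \emph{word term} is $\Tr(GW_1W_2W_3W_4)$. Here $G$ is a given $N^{8\delta}$-sparse matrix with $5B$-bit entries. Each $W_c$ is a \emph{letter}: a variable, the transpose of a variable, or a given basic matrix.
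\item A \emph{thin term} is $\ip{PQ}X$. Here $X$ is a variable, and $P$ and $Q$ are given matrices with $(2i+5)B$-bit entries and inner dimension at most $N^{0.91}$.
\end{itemize}
The \emph{weight} of the system is the number of variables plus the number of terms.
\end{definition}

Put $p_i=40(i+1)B$. Since $i\le\ell$, we always have $p_i=O(\ell B)=o(p_*)$.

\begin{definition}[Solutions]
A \emph{weak solution} of a system of level $i$ assigns real matrices of norm at most $1$ to the variables, so that every term is within $2^{-p_i}$ of its claimed value. A \emph{strong solution} assigns matrices of norm at most $1/2$ with $2p_*$-bit entries, so that every term is within $2^{-p_i-1}$ of its claimed value.
\end{definition}

We will reduce a system of level $i$ to one of level $i+1$. Soundness is stated for weak solutions, and completeness for strong ones.

\subsection{Sparse Matrices from Thin Ones}

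Put $m=\lceil\ell/2\rceil$. Given labelings $\alpha,\beta:[n]\to\bits^m$, let $\Delta$ be the matrix whose $(x,y)$ entry is the Hamming distance between $\alpha(x)$ and $\beta(y)$. For $0\le e\le m$, let $\Delta_e$ be the $0/1$ matrix that marks the entries of $\Delta$ equal to $e$. The next lemma adapts the midpoint construction of dense graphs made of induced matchings \cite{RS78,AMS12}.

\begin{lemma}\label{lem:mask}
Let $\tau=N^{8\delta}$, and let $G$ be a $\tau$-sparse $n\times n$ matrix with $n\le N$. From $G$ and any labelings $\alpha,\beta$, one can compute in nearly linear time matrices $P_e,Q_e$ of a common inner dimension $\rho$ such that
\[
G=\sum_{e=0}^m\Delta_e\circ(P_eQ_e).
\]
Each row of $P_e$ has at most $\tau$ nonzero entries, and they are entries of $G$. Each column of $Q_e$ has at most $\tau$ nonzero entries, and they equal $1$. For some labelings, $\rho\le N^{0.91}$.
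\end{lemma}

\begin{proof}
The \emph{cell} $(u,v)$ is the set of positions $(x,y)$ with $G[x,y]\ne0$, $\alpha(x)=u$ and $\beta(y)=v$. Let $n_{uv}$ be its size, and number its elements $1,\dots,n_{uv}$. For $z\in\{0,1,2\}^m$ let $\rho_z=\max_{u+v=z}n_{uv}$, with addition over the integers. The inner indices are the pairs $(z,c)$ with $1\le c\le\rho_z$, so $\rho=\sum_z\rho_z$.

Suppose that $(x,y)$ is the $c$th element of the cell $(u,v)$, and that $u$ and $v$ are at distance $e$. Put
\[
P_e[x,(u+v,c)]=G[x,y],\qquad Q_e[(u+v,c),y]=1 .
\]
All other entries are zero. No entry is assigned twice, because $u+v$ and either one of $u,v$ determine the cell.

Let $\Delta[x,y]=e$, and suppose that the index $(z,c)$ contributes to $(P_eQ_e)[x,y]$. Then exactly $e$ coordinates of $z$ equal $1$, and outside them both $\alpha(x)$ and $\beta(y)$ equal $z/2$. The two labels are at distance $e$, so they differ in all $e$ of those coordinates. Thus $z=\alpha(x)+\beta(y)$. It follows that the $c$th element of the cell $(\alpha(x),\beta(y))$ lies in row $x$ and in column $y$, so it is $(x,y)$. Conversely, a nonzero entry at $(x,y)$ does contribute through its own index. Hence $(P_eQ_e)[x,y]=G[x,y]$, which proves the identity.

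Now choose all labels independently and uniformly. Two nonzero positions in different rows and different columns share a cell with probability $4^{-m}\le1/N$. There are at most $2N\tau^2$ other ordered pairs of nonzero positions. So $\mathbb E\sum n_{uv}^2\le3N\tau^2$. By Cauchy--Schwarz, some labelings give
\[
\rho\le\sqrt{3^m\cdot3N\tau^2}\le\tau N^{0.9}\le N^{0.91},
\]
where we used $3^m\le2N^{0.793}$.
\end{proof}

The number $\|P_eQ_e\|^2=\ip{P_e\tp P_e}{Q_eQ_e\tp}$ can be computed with $O(n\tau^2)$ arithmetic operations.

\subsection{Chains}

View $n\times n$ matrices as $A\times A$ arrays of $k\times k$ blocks, and fix a set of $k\times k$ variables. Call a matrix \emph{block monomial} if every block row and block column has at most one nonzero block, and each nonzero block is a letter.

\begin{definition}
A \emph{step} is a linear map $\cL(Y)=\sum FYH$ with $O(\ell)$ summands. Each $F$ is a given $N^{2\delta}$-sparse matrix with $B$-bit entries, and each $H$ is block monomial.
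\end{definition}

The adjoint $\cL^*(Z)=\sum F\tp ZH\tp$ of a step is again a step.

\begin{fact}\label{fact:steps}
\leavevmode
\begin{enumerate}
\item Transposition is a composition of $\log n$ steps, each of which is an isometry.
\item The map $Y\mapsto\Delta_e\circ Y$ is a rational number of modulus at most $1$ times a composition of $m$ steps, each of norm at most $m$.
\end{enumerate}
\end{fact}

\begin{proof}
Index rows and columns by bit strings. Let $E^{(c)}_{uv}$ act as the matrix unit $e_ue_v\tp$ on bit $c$, and as the identity on the other bits. This matrix is basic and block monomial. The map $Y\mapsto\sum_{u,v\in\bits}E^{(c)}_{uv}YE^{(c)}_{uv}$ exchanges bit $c$ of the row index with bit $c$ of the column index. Doing this for every $c$ transposes $Y$.

For the second part, let $F_c=\mathrm{diag}((-1)^{\alpha(x)_c})$ and $H_c=\mathrm{diag}((-1)^{\beta(y)_c})$. For $0\le e'\le m$, the step
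\[
Y\mapsto\Bigl(\frac m2-e'\Bigr)Y-\frac12\sum_{c=1}^mF_cYH_c
\]
multiplies $Y[x,y]$ by $\Delta[x,y]-e'$. Compose these steps over all $e'\ne e$, and divide by $\prod_{e'\ne e}(e-e')$.
\end{proof}

The next lemma is the adjoint error correction of numerical analysis \cite{PG00}. Its error is proportional to $\eta^2$, not to $\eta$.

\begin{lemma}\label{lem:adjoint}
Let $\cL_1,\dots,\cL_J$ be linear maps on $n\times n$ matrices, such that every composition of consecutive ones has norm at most $\Lambda$, where $\Lambda\ge1$. Let $Y,Y_0,\dots,Y_J,Z_0,\dots,Z_{J-1}$ be any matrices, and let $Z_J=I$. Define the \emph{residuals}
\[
E_0=Y-Y_0,\qquad E_c=\cL_cY_{c-1}-Y_c,\qquad E'_c=\cL_c^*Z_c-Z_{c-1}\qquad(1\le c\le J).
\]
If all residuals have norm at most $\eta$, then the \emph{estimate}
\[
\ip I{Y_J}+\sum_{c=0}^J\ip{Z_c}{E_c}
\]
is within $(J+1)^2\Lambda\eta^2$ of $\ip I{\cL_J\cdots\cL_1Y}$.
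\end{lemma}

\begin{proof}
Put $Z_c^\star=\cL_{c+1}^*\cdots\cL_J^*I$. By telescoping, $\cL_J\cdots\cL_1Y-Y_J=\sum_{c=0}^J\cL_J\cdots\cL_{c+1}E_c$. So the true value is $\ip I{Y_J}+\sum_c\ip{Z_c^\star}{E_c}$.

In the same way, $Z_c^\star-Z_c=\sum_{d>c}\cL_{c+1}^*\cdots\cL_{d-1}^*E'_d$, which has norm at most $J\Lambda\eta$. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{One Round}

\begin{lemma}\label{lem:round}
There is a deterministic algorithm with the following behavior. It reads a system $\cS$ of level $i$, weight $\sigma$ and size $n\ge AN^\delta$, together with a guess of $\sigma nN^{3\delta}$ bits. In time $\sigma nN^{0.915}$ it either rejects or outputs a system $\cS'$ of level $i+1$ and weight at most $\sigma A\ell^{O(1)}$. Moreover:
\begin{enumerate}
\item If $\cS'$ has a weak solution, then so does $\cS$.
\item There is a procedure that, given $\cS$ and a strong solution, either gets stuck or returns a guess that is not rejected, together with a strong solution of the resulting $\cS'$.
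\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_i$. A \emph{template} is a compressed matrix $\sum_rS_rD_r$ in which the $S_r$ are read from the guess and the blocks of the $D_r$ are fresh variables of $\cS'$. The algorithm rejects malformed guesses.

\paragraph{Substitution.}
Replace each variable $X$ of $\cS$ by $\widetilde X=32\sum_rS_rD_r$, using a separate template for each variable.

Consider a word term $\Tr(GW_1W_2W_3W_4)=\ip I{W_1W_2W_3W_4G}$. Read labelings from the guess, apply Lemma~\ref{lem:mask} to $G$, and reject if $\rho>N^{0.91}$. Expand the sum over $e$, and the sum over $r$ in each substituted letter.

Left multiplication by $S_r$, by $S_r\tp$ or by a basic matrix is a step. Left multiplication by $D_r$ is a composition of $2\log n+1$ steps, because $D_rY=(Y\tp D_r\tp)\tp$. The same holds for $D_r\tp$. By Fact~\ref{fact:steps}, the substituted term is therefore a linear combination of at most $(m+1)\nu^4$ \emph{chains}
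\[
\ip I{\cL_J\cdots\cL_1(P_eQ_e)},\qquad 1\le J=O(\ell),
\]
with coefficients of modulus at most $32^4$.

Suppose that the new variables have norm at most $1$. Then every composition of consecutive steps in a chain has norm at most
\begin{equation}\label{eq:Lambda}
(N2^B)^4m^m\le2^{5B}.
\end{equation}

For each chain, let each of $Y_0,\dots,Y_J,Z_0,\dots,Z_{J-1}$ be $2^{12B}$ times a separate template. This defines the residuals and the estimate of Lemma~\ref{lem:adjoint}, with $Y=P_eQ_e$. The estimate of a word term is the corresponding linear combination of the estimates of its chains. The estimate of a thin term is its exact value $\ip{PQ}{\widetilde X}$.

\paragraph{The new terms.}
We track three kinds of \emph{quantities}: the squared norms of the residuals, the estimates of the terms of $\cS$, and the numbers $\|\widetilde X\|^2$. Expand them by bilinearity. Apart from the constants $\|P_eQ_e\|^2$, which the algorithm computes, only two kinds of inner product occur.

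The first kind is
\[
\ip{FSDH}{F'S'D'H'}=\Tr\bigl(G'\cdot D'H'H\tp D\tp\bigr),\qquad G'=(FS)\tp F'S'.
\]
Here $SD$ and $S'D'$ are summands of templates, $F,H,F',H'$ come from steps, and any factor may be the identity. The matrix $G'$ is $N^{8\delta}$-sparse with $5B$-bit entries. The matrix $D'H'H\tp D\tp$ has at most $A$ nonzero blocks, and each is a product of four letters. So this inner product is a sum of at most $A$ word terms of size $k=n/A$, whose given matrices are blocks of $G'$.

The second kind is
\[
\ip{PQ}{SD}=\sum_{u=1}^A\ip{(S_{[u]}\tp P)\,Q_{[u]}}{D_{[u]}} .
\]
Here $PQ$ comes from a thin term or from the start of a chain. The matrices $S_{[u]}$ and $Q_{[u]}$ are the $u$th blocks of $k$ columns, and $D_{[u]}$ is the $u$th diagonal block. This is a sum of $A$ thin terms. Their inner dimension is unchanged, and their entries have at most $(2i+7)B$ bits.

All these terms form the system $\cS'$, and their claimed values are read from the guess. The old matrices $G$ enter $\cS'$ only through thin terms, which is why the sparsity does not grow.

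\paragraph{The checks.}
Every quantity is now an explicit affine function of at most $A\ell^{O(1)}$ terms of $\cS'$. The moduli of the coefficients of these terms sum to at most $2^{25B}$. The algorithm evaluates each quantity at the claimed values, and rejects unless:
\begin{enumerate}
\item[(a)] every squared residual norm evaluates to at most $2^{-p-10B}$;
\item[(b)] the estimate of every term of $\cS$ evaluates to within $\frac34\cdot2^{-p}$ of that term's claimed value;
\item[(c)] every $\|\widetilde X\|^2$ evaluates to at most $1/2$.
\end{enumerate}

\paragraph{Resources.}
Each variable or term of $\cS$ gives rise to $\ell^{O(1)}$ templates and inner products. It therefore gives rise to $A\ell^{O(1)}$ variables and terms of $\cS'$, and needs $nN^{2\delta}\ell^{O(1)}$ guessed bits. The most expensive operation is forming $S\tp P$, which takes time $nN^{2\delta}\cdot N^{0.91}\ell^{O(1)}$. The stated bounds follow.

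\paragraph{Soundness.}
Take a weak solution of $\cS'$. Since $p_{i+1}=p+40B$, the true value of every quantity is within
\begin{equation}\label{eq:plug}
2^{25B}\cdot2^{-p-40B}=2^{-p-15B}
\end{equation}
of its evaluation. By (a), all residuals have squared norm at most $2^{1-p-10B}$. By Lemma~\ref{lem:adjoint} and \eqref{eq:Lambda}, the estimate of each term of $\cS$ is then within $2^{6B}\cdot2^{1-p-10B}$ of the value of that term at the matrices $\widetilde X$. By (b), this value is within $2^{-p}$ of the claimed one. By (c), $\|\widetilde X\|\le1$. So the matrices $\widetilde X$ form a weak solution of $\cS$.

\paragraph{Completeness.}
Start from a strong solution of $\cS$. Fill in the template of each variable $X$ by applying Lemma~\ref{lem:compress} to $X/32$. Then $\|\widetilde X-X\|\le32\cdot2^{-p_*}$. Every term is $2^{O(\ell B)}$-Lipschitz on matrices of norm at most $1$, so its value moves by at most $2^{-p_*/2}$.

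Find good labelings with the oracle. For each chain, compute the exact matrices $\cL_c\cdots\cL_1(P_eQ_e)$ and $\cL_{c+1}^*\cdots\cL_J^*I$. Since $\|P_eQ_e\|\le2^{6B}$, they have norm at most $2^{11B}$ by \eqref{eq:Lambda}. Divide them by $2^{12B}$ and apply Lemma~\ref{lem:compress} to fill in the templates of $Y_c$ and $Z_c$. All residuals then have norm at most $2^{O(B)-p_*}$.

Let the claimed values of $\cS'$ be the true values of its terms, rounded to multiples of $2^{-2p_*}$. They have modulus $2^{O(\ell B)}$, so they are $2p_*$-bit numbers. We now have a strong solution of $\cS'$.

In particular \eqref{eq:plug} applies, and it gives (a) and (c). By Lemma~\ref{lem:adjoint} and \eqref{eq:plug}, each estimate evaluates to within $(\frac12+o(1))2^{-p}$ of the claimed value in $\cS$. This gives (b).
\end{proof}

\section{Rigid Matrices in $\FPNP$}

\subsection{Encoding a Computation}

We need one matrix product to perform almost $N^2$ independent multiplications. We use the standard construction from progression-free sets \cite{Beh46,RS78}.

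By Behrend's theorem, $\{1,\dots,q\}$ has a subset of size $q^{1-o(1)}$ with no nontrivial three-term arithmetic progression. So we can fix an absolute constant $n_0$, a power of two, and an integer $c$ with $2^c\ge n_0^{1.95}$, for which the following holds. There are distinct pairs $(x_u,y_u)$, indexed by $u\in\bits^c$, such that $1\le x_u\le n_0/2$ and all the $y_u$ lie in one progression-free subset of $\{1,\dots,n_0/4\}$.

Give each $u$ three positions in an $n_0\times n_0$ matrix:
\[
\text{left: }(x_u,\,x_u+y_u),\qquad\text{right: }(x_u+y_u,\,x_u+2y_u),\qquad\text{home: }(x_u,\,x_u+2y_u).
\]
Suppose that, in a matrix product, the left position of $u'$ and the right position of $u''$ contribute to the home position of $u$. Then $y_{u'}+y_{u''}=2y_u$. So these three numbers are equal, and hence $u'=u''=u$.

From now on $N=n_0^d$. Working digit by digit, each $u\in\bits^{cd}$ has three positions in an $N\times N$ matrix, with the same property. Place a function $f$ on the left positions of one matrix and a function $g$ on the right positions of another, with zeros elsewhere. The product then carries the pointwise product $fg$ on its home positions. Note that $2^{cd}\ge N^{1.95}$.

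\begin{lemma}\label{lem:encode}
Fix a nondeterministic machine $\mathsf M$. There is a deterministic algorithm that reads an input $x$ of length at most $N^{1.02}$ and a guess of $\ell^{O(1)}$ bits. In time $N^{1.6}$ it either rejects or outputs a system of level $0$ and weight $\ell^{O(1)}$. Moreover:
\begin{enumerate}
\item If the system has a weak solution, then $\mathsf M$ accepts $x$.
\item From an accepting run of at most $N^{1.95}$ steps, one can compute in polynomial time a guess that is not rejected and a strong solution of the resulting system.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass first to Boolean tables, then to matrix equations, and finally to traces.

\paragraph{Tables.}
This is the usual sorting argument \cite{GS89,PS94}. We adopt the convention that a machine accesses one memory cell per step, and receives its input one bit per step at the start of the run. Order the cube $\bits^{cd}$ by the reflected Gray code. Then consecutive vertices are adjacent, and the first $2^\kappa$ vertices form a subcube for every $\kappa$.

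Each vertex holds the record of one step. A record consists of the time, the registers, the address accessed, and the values read and written. A second array holds the same records, sorted by address and then by time. A further $O(\ell)$ arrays hold the stages of a Bene\v s network that routes the first array to the second. Each stage may swap records across the edges in one direction of the cube.

The arrays describe an accepting run exactly when the following conditions hold.
\begin{itemize}
\item The first record is initial and the last is accepting. Each record follows from its predecessor and the current input bit.
\item Each stage of the network is obtained from the previous one by legal swaps.
\item The second array is sorted. Each value read is the value written by the preceding record if that record has the same address, and is zero otherwise.
\end{itemize}
One circuit of size $\ell^{O(1)}$, applied at every vertex, checks these conditions. It sees the coordinates of the vertex, its input bit, and the data of the vertex and its neighbors.

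Introduce a function on the cube, called a table, for each wire of this circuit. We obtain $\ell^{O(1)}$ equations of the forms
\[
f=gh,\qquad f=1-g,\qquad f(u)=g(u\oplus e_i),\qquad f(u)=u_i,\qquad f=f_x .
\]
Here $f_x$ holds $x$ on the first vertices and is zero elsewhere. We include $f=ff$ for every table. To force a wire to be zero, we equate it with a product $g(1-g)$. The equations have a solution exactly when $\mathsf M$ accepts $x$ within $2^{cd}$ steps.

\paragraph{Matrix equations.}
Store each table on the home positions of a matrix variable. Call a linear map on $n_0\times n_0$ matrices a \emph{copy map} if each output entry is either zero or a fixed input entry. Applied to one digit of an $N\times N$ matrix, a copy map has the form $X\mapsto\sum FXH$, with $O(1)$ summands and basic $F,H$.

Each of the following operations consists of one copy map per digit:
\begin{itemize}
\item moving the home entries to the left positions, or to the right positions, and erasing everything else;
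\item erasing all entries outside the home positions;
\item flipping a coordinate of the cube;
\item producing the table $1$, or the table $u_i$, from the matrix $e_1e_1\tp$.
\end{itemize}
Introduce a variable for each intermediate matrix. We obtain $\ell^{O(1)}$ equations of the forms
\[
X=\sum FX'H,\qquad X=X'X'',\qquad X=PQ .
\]
In the first form there are $O(1)$ summands, which may involve different variables. The last form is used only for $e_1e_1\tp$ and for $f_x$. The table $f_x$ is supported on a subcube of dimension at most $1.02\ell+1$, spanned by the first coordinates. So its matrix has at most $N^{0.53}$ nonzero rows, and $P,Q$ can be taken to be $0/1$ matrices of that inner dimension.

In the intended solution all entries lie in $[0,N]$, so all norms are at most $N^2$.

\paragraph{The system.}
Its variables are the matrices $X/(2N^2)$. The squared norm of the residual of each equation is an affine function of $O(1)$ word terms and thin terms, with coefficients $N^{O(1)}$. These are the terms of the system, and their claimed values are read from the guess. The algorithm rejects unless every squared residual norm evaluates to at most $2^{-20B}$. The second statement of the lemma is now immediate.

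In a weak solution, all the matrices $X$ have norm at most $2N^2$, and all residuals have norm at most $2^{-9B}$. Read the tables off the home positions. Every table equation then holds at every vertex up to an error of $N^{O(1)}2^{-9B}=o(1)$. The equations $f=ff$ put all values within $o(1)$ of $\bits$. Rounding gives an exact solution, so $\mathsf M$ accepts $x$.
\end{proof}

\subsection{A Fast Verifier}\label{sec:verifier}

Let $C_1=C_1(K)$ be such that the weight bound in Lemma~\ref{lem:round} is at most $\sigma A\ell^{C_1}$. This constant does not depend on $C_0$. We now fix $C_0=C_1/\delta$, so that $\ell^{C_1}\le A^\delta$.

\begin{theorem}\label{thm:speedup}
For every nondeterministic machine $\mathsf M$ there is a deterministic machine $\mathsf V$ with the following properties. It reads an input $x$ of length at most $N^{1.02}$, which specifies $N$ and $j$, and a string $z$ of length $\lceil N^{1.01}\rceil$. It runs in time $N^{1.92}$, and:
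\begin{enumerate}
\item If $\mathsf V$ accepts $(x,z)$, then $\mathsf M$ accepts $x$.
\item There is a procedure that, given an $x$ that $\mathsf M$ accepts within $N^{1.95}$ steps, either gets stuck or returns a string $z$ such that $\mathsf V$ accepts $(x,z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The machine $\mathsf V$ reads all its guesses from $z$. It applies Lemma~\ref{lem:encode}, and then applies Lemma~\ref{lem:round} for as long as the size is at least $AN^\delta$. Finally it reads a matrix with $2p_*$-bit entries for each variable of the last system. It accepts if these matrices form a weak solution.

Let $\sigma_i$ be the weight at level $i$. For every level that is reached,
\[
\sigma_i\cdot\frac N{A^i}\le\sigma_0\cdot N\cdot A^{\delta i}\le N^{1+2\delta}.
\]
So each round takes time $N^{1.917}$ and uses $N^{1.005}$ guessed bits. There are at most $\ell$ rounds. The last system has size below $N^{2\delta}$, so guessing a solution and evaluating its terms directly fits within the same bounds.

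The first property follows from the soundness parts of the two lemmas, applied from the last level back to level $0$. For the second, the procedure finds an accepting run with its oracle. It then applies the completeness parts level by level.
\end{proof}

\subsection{The Construction}

It remains to find an input on which completeness must fail. We use the diagonalization of Fortnow and Santhanam \cite{FS16}, made constructive by binary search as in Chen, Lyu and Williams \cite{CLW20}.

\begin{theorem}\label{thm:general}
For every integer $K\ge2$ there are a constant $C_0$ and an $\FPNP$ algorithm with the following property. Let $N$ be a sufficiently large power of $n_0$, and let $2\le j\le\lceil\log\log N\rceil$. On input $(1^N,j)$, the algorithm outputs a matrix $M\in\Z^{n\times n}$ with $N^{1/2000}\le n\le N$ and $\poly(\log N)$-bit entries that is
\[
\Bigl(\frac{n}{2^{29}(\log N)^{C_0/j}},\ n^{1+1/(2000j)},\ \theta_K(M)\Bigr)\text{-rigid}.
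\]
\end{theorem}

\begin{proof}
Put $L=\lceil N^{1.01}\rceil$, and identify $\bits^L$ with $\{0,\dots,2^L-1\}$. Consider inputs $x_{e,y}=(N,j,e,y)$, where $y\in\bits^L$ and $e$ is a string of at most $\ell$ bits that describes a deterministic machine. Let $\mathsf V_e$ be that machine, made to reject if it runs for more than $N^{1.92}$ steps.

Let $\mathsf M$ be the nondeterministic machine that accepts $x_{e,y}$ exactly when both of the following hold:
\begin{enumerate}
\item[(i)] $\mathsf V_e$ rejects $(x_{e,0},y)$;
\item[(ii)] $y=2^L-1$, or $\mathsf V_e$ accepts $(x_{e,y+1},z)$ for some $z\in\bits^L$.
\end{enumerate}
It runs in time $N^{1.92}\ell^{O(1)}\le N^{1.95}$. Let $\mathsf V$ be the machine that Theorem~\ref{thm:speedup} gives for $\mathsf M$, and from now on let $e$ be its description. Call $y$ \emph{certified} if $\mathsf V$ accepts $(x_{e,y},z)$ for some $z$. This is an $\NP$ predicate.

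We claim that $0$ is not certified. If $y$ is certified, then $\mathsf M$ accepts $x_{e,y}$. So (i) holds for $y$, and by (ii), $y+1$ is certified unless $y$ is the last string. If $0$ were certified, then by induction (i) would hold for every $y$. But that says that $0$ is not certified. This proves the claim, and it also shows that (i) holds for every $y$.

Regard $2^L$ as certified. Binary search with the oracle finds a $y$ that is not certified, such that $y+1$ is certified. Conditions (i) and (ii) hold for this $y$, so $\mathsf M$ accepts $x_{e,y}$. Run the procedure of Theorem~\ref{thm:speedup} on $x_{e,y}$. It cannot return a string $z$, because $y$ is not certified. So it gets stuck.

Let $M$ be the matrix on which it gets stuck, and let $n$ be its size. Then $N^{\delta/2}\le n\le N$ and $\|M\|_\infty\le2^B$. By Lemma~\ref{lem:stuck}, $M$ is $(\varepsilon n,\varepsilon nt,\theta_K(M))$-rigid. Since $a\le256\,\ell^{C_0/j}$, we have $\varepsilon\ge2^{-29}\ell^{-C_0/j}$. Since $j\le\lceil\log\ell\rceil$, the number $N^{\delta/(2j)}$ grows faster than any power of $\ell$. Hence $\varepsilon t\ge N^{\delta/(2j)}\ge n^{1/(2000j)}$.
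\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:poly}]
On input $1^n$, run the algorithm of Theorem~\ref{thm:general} for every power $N$ of $n_0$ between $n$ and $n^{2000}$. If some run produces a matrix of size $n$, output the first such matrix. Every large power of $n_0$ makes this succeed for some $n\ge N^{1/2000}$, so it succeeds for infinitely many $n$.

For Theorem~\ref{thm:main}, use $j=\lceil\log\log N\rceil$. Then $(\log N)^{C_0/j}\le2^{C_0}$, and $j\le2\log\log n$ for large $n$.

For Theorem~\ref{thm:poly}, use the constant $j=\max\{2,\lceil2C_0/\eta\rceil\}$. Then $2^{29}(\log N)^{C_0/j}\le(\log n)^\eta$ for large $n$.
\end{proof}

\subsection{Circuit Lower Bound}

\begin{lemma}[\cite{Val77}]\label{lem:valiant}
Consider a directed acyclic graph with $q$ edges in which every path has fewer than $2^\kappa$ edges. For every integer $0\le r\le\kappa$, one can remove at most $rq/\kappa$ edges so that every remaining path has fewer than $2^{\kappa-r}$ edges.
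\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:circuits}]
Suppose that the circuit has $z$ gates, and hence $2z$ edges. Apply Lemma~\ref{lem:valiant} with $\kappa=\log\log n+O(1)$ and $r=\log\log\log n+O(1)$, chosen so that the remaining depth is at most $h=\log n/(4000\log\log n)$.

Let $S$ be the matrix computed when the removed edges carry zero. Then $M/\|M\|_\infty-S$ has rank at most $2zr/\kappa$. Each row of $S$ has at most $2^h=n^{1/(4000\log\log n)}$ nonzero entries. Each entry has modulus at most $(2\cdot2^{(\log n)^{K-1}})^h\le2^{(\log n)^K}$. Multiplying by $\|M\|_\infty$ and applying Theorem~\ref{thm:main} gives $2zr/\kappa=\Omega(n)$.
\end{proof}

\begin{remark}
The bound on the changes is what keeps the dictionaries of Lemma~\ref{lem:dict} at $\poly(\log N)$ bits per entry. Unrestricted real decompositions may need far more precision, and we do not know how to guess or use them. Over finite fields we know no substitute for the orthogonal projections of Section~\ref{sec:amp}, or for testing an equation by the norm of its residual.
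\end{remark}

\begin{thebibliography}{CGGM26}

\bibitem[AC19]{AC19}
Josh Alman and Lijie Chen.
\newblock Efficient construction of rigid matrices using an NP oracle.
\newblock In {\em FOCS}, 2019.

\bibitem[AMS12]{AMS12}
Noga Alon, Ankur Moitra, and Benny Sudakov.
\newblock Nearly complete graphs decomposable into large induced matchings and their applications.
\newblock In {\em STOC}, 2012.

\bibitem[AW17]{AW17}
Josh Alman and Ryan Williams.
\newblock Probabilistic rank and matrix rigidity.
\newblock In {\em STOC}, 2017.

\bibitem[Beh46]{Beh46}
Felix A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
\newblock {\em Proceedings of the National Academy of Sciences}, 32, 1946.

\bibitem[BHPT20]{BHPT20}
Amey Bhangale, Prahladh Harsha, Orr Paradise, and Avishay Tal.
\newblock Rigid matrices from rectangular PCPs.
\newblock In {\em FOCS}, 2020.

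\bibitem[BT87]{BT87}
Jean Bourgain and Lior Tzafriri.
\newblock Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis.
\newblock {\em Israel Journal of Mathematics}, 57, 1987.

\bibitem[CGGM26]{CGGM26}
Nikolai Chukhin, Karthik Gajulapalli, Alexander Golovnev, and Ivan Mihajlin.
\newblock A little derandomization goes a long way: Unconditional circuit lower bounds using low-degree PIT.
\newblock arXiv:2611.07972, 2026.

\bibitem[CHR24]{CHR24}
Lijie Chen, Shuichi Hirahara, and Hanlin Ren.
\newblock Symmetric exponential time requires near-maximum circuit size.
\newblock In {\em STOC}, 2024.

\bibitem[CLW20]{CLW20}
Lijie Chen, Xin Lyu, and Ryan Williams.
\newblock Almost-everywhere circuit lower bounds from non-trivial derandomization.
\newblock In {\em FOCS}, 2020.

\bibitem[DGW19]{DGW19}
Zeev Dvir, Alexander Golovnev, and Omri Weinstein.
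\newblock Static data structure lower bounds imply rigidity.
\newblock In {\em STOC}, 2019.

\bibitem[Fri93]{Fri93}
Joel Friedman.
\newblock A note on matrix rigidity.
\newblock {\em Combinatorica}, 13, 1993.

\bibitem[FS16]{FS16}
Lance Fortnow and Rahul Santhanam.
\newblock New non-uniform lower bounds for uniform classes.
\newblock In {\em CCC}, 2016.

\bibitem[GGNS23]{GGNS23}
Karthik Gajulapalli, Alexander Golovnev, Satyajeet Nagargoje, and Sidhant Saraogi.
\newblock Range avoidance for constant depth circuits: Hardness and algorithms.
\newblock In {\em APPROX/RANDOM}, 2023.

\bibitem[GLW22]{GLW22}
Venkatesan Guruswami, Xin Lyu, and Xiuhan Wang.
\newblock Range avoidance for low-depth circuits and connections to pseudorandomness.
\newblock In {\em APPROX/RANDOM}, 2022.

\bibitem[GS89]{GS89}
Yuri Gurevich and Saharon Shelah.
\newblock Nearly linear time.
\newblock In {\em Logic at Botik}, 1989.

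\bibitem[Jon92]{Jon92}
Lee K. Jones.
\newblock A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training.
\newblock {\em Annals of Statistics}, 20, 1992.

\bibitem[Kor21]{Kor21}
Oliver Korten.
\newblock The hardest explicit construction.
\newblock In {\em FOCS}, 2021.

\bibitem[KR98]{KR98}
Boris S. Kashin and Alexander A. Razborov.
\newblock Improved lower bounds on the rigidity of Hadamard matrices.
\newblock {\em Mathematical Notes}, 63, 1998.

\bibitem[Li24]{Li24}
Zeyong Li.
\newblock Symmetric exponential time requires near-maximum circuit size: Simplified, truly uniform.
\newblock In {\em STOC}, 2024.

\bibitem[Lok01]{Lok01}
Satyanarayana V. Lokam.
\newblock Spectral methods for matrix rigidity with applications to size-depth trade-offs and communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 63, 2001.

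\bibitem[Lok06]{Lok06}
Satyanarayana V. Lokam.
\newblock Quadratic lower bounds on matrix rigidity.
\newblock In {\em TAMC}, 2006.

\bibitem[Mor73]{Mor73}
Jacques Morgenstern.
\newblock Note on a lower bound on the linear complexity of the fast Fourier transform.
\newblock {\em Journal of the ACM}, 20, 1973.

\bibitem[PG00]{PG00}
Niles A. Pierce and Michael B. Giles.
\newblock Adjoint recovery of superconvergent functionals from PDE approximations.
\newblock {\em SIAM Review}, 42, 2000.

\bibitem[PP06]{PP06}
Ramamohan Paturi and Pavel Pudl\'ak.
\newblock Circuit lower bounds and linear codes.
\newblock {\em Journal of Mathematical Sciences}, 134, 2006.

\bibitem[PS94]{PS94}
Alexander Polishchuk and Daniel A. Spielman.
\newblock Nearly-linear size holographic proofs.
\newblock In {\em STOC}, 1994.

\bibitem[RS78]{RS78}
Imre Z. Ruzsa and Endre Szemer\'edi.
\newblock Triple systems with no six points carrying three triangles.
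\newblock In {\em Combinatorics (Keszthely, 1976)}, 1978.

\bibitem[RSW22]{RSW22}
Hanlin Ren, Rahul Santhanam, and Zhikun Wang.
\newblock On the range avoidance problem for circuits.
\newblock In {\em FOCS}, 2022.

\bibitem[RW26]{RW26}
Hanlin Ren and Ryan Williams.
\newblock Near-maximum circuit lower bounds for exponential time with Merlin-Arthur queries.
\newblock arXiv:2607.09963, 2026.

\bibitem[SSS97]{SSS97}
M. Amin Shokrollahi, Daniel A. Spielman, and Volker Stemann.
\newblock A remark on matrix rigidity.
\newblock {\em Information Processing Letters}, 64, 1997.

\bibitem[Tom26]{Tom26}
Tejasvi Singh Tomar.
\newblock Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth.
\newblock arXiv:2612.00720, 2026.

\bibitem[Val77]{Val77}
Leslie G. Valiant.
\newblock Graph-theoretic arguments in low-level complexity.
\newblock In {\em MFCS}, 1977.

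\bibitem[Wil13]{Wil13}
Ryan Williams.
\newblock Improving exhaustive search implies superpolynomial lower bounds.
\newblock {\em SIAM Journal on Computing}, 42, 2013.

\bibitem[Wil18]{Wil18}
Ryan Williams.
\newblock Limits on representing Boolean functions by linear combinations of simple functions: thresholds, ReLUs, and low-degree polynomials.
\newblock In {\em CCC}, 2018.

\end{thebibliography}

\end{document}
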